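# Minimax estimation in an arbitrary norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector $\theta$ lying in a symmetric convex set $K$ is observed through $Y=X\theta+\varepsilon\in\mathbb R^n$, and errors are measured in a norm $N$. The matrix, the set and the norm are arbitrary. For sub-Gaussian noise of unknown distribution, we determine the minimax risk up to universal constants. It is the best trade-off between the Gaussian width of a set of linear statistics and the bias with which they reproduce the linear forms defining $N$. It is attained by an estimator that sees the residuals only through a weighted family of lines. As consequences, the statistical problem is always equivalent to one of optimal recovery, and linear estimators are always rate optimal in sup-norm. For exactly Gaussian noise the same formula holds up to a factor $\log n$, and an example shows that a factor $\log n/\log\log n$ can really be lost.

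## 1. Introduction

### 1.1. The setting and the approach

We observe
$$Y=X\theta+\varepsilon\in\mathbb R^n,$$
where $X$ is a known $n\times p$ matrix and $\theta$ belongs to a known compact convex set $K\subset\mathbb R^p$ with $K=-K$. The law of $\varepsilon$ is unknown. It belongs to the class $\mathcal P_\sigma$ of laws such that
$$\mathbb E\,e^{\langle t,\varepsilon\rangle}\le e^{\sigma^2|t|^2/2}\qquad\text{for all }t\in\mathbb R^n,$$
where $|\cdot|$ is the Euclidean norm. The coordinates of $\varepsilon$ may be dependent.

Given a seminorm $N$ on $\mathbb R^p$ and a class $\mathcal P$ of noise laws, the minimax risk is
$$R(\mathcal P)=\inf_{\widehat\theta}\ \sup_{\theta\in K,\ P\in\mathcal P}\ \mathbb E\,N(\widehat\theta-\theta).$$
We write $R$ for $R(\mathcal P_\sigma)$, and $R_G$ for the minimax risk under the single law $\mathcal N(0,\sigma^2I)$. Three familiar problems have this form.

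**Example 1 (Linear functionals).** For $N(h)=|\langle u,h\rangle|$, one estimates the number $\langle u,\theta\rangle$.

**Example 2 (Denoising).** Here $X=I$, the set $K$ expresses the smoothness or approximate sparsity of a signal, and $N$ is for instance an $\ell_q$ norm. If $\theta$ is a matrix, $N$ may be the operator norm.

**Example 3 (Regression and inverse problems).** Here $X$ is a design matrix or a smoothing operator, possibly with a kernel. The loss bears on $\theta$ rather than on $X\theta$.

Our procedure resembles that of Baraud, Giraud and Huet (2014), and our accuracy index is written in the form of theirs. To handle estimators that depend on $Y$ in an uncontrolled way, they approximate each of them in a deterministic, weighted family of linear spaces. The noise then has to be controlled on these spaces only, and each estimator is charged an approximation error plus a penalty.

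Their argument is tied to the Euclidean loss. We approximate instead the linear form at which the norm $N(\widehat\theta-\theta)$ is attained, which also depends on $Y$ in an uncontrolled way. Our main result is that, for a suitable family, this device loses only a universal constant, whatever $X$, $K$ and $N$.

### 1.2. The motivation

In Example 1, a single theorem gives the minimax rate and an optimal estimator for all $X$ and $K$. For other norms, rates have mostly been obtained one family of problems at a time. The question we address is the following.

*Is there a geometric quantity that gives the minimax risk for every triple $(X,K,N)$, and a single construction that attains it?*

The two obvious candidates fail.

**Example 4 (Entropy is not enough).** If $X=I$ and the constraint is removed, then $R_G=\mathbb E N(\varepsilon)$. For $N(h)^2=\sum_i h_i^2/i$ this is of order $\sigma\sqrt{\log n}$, whereas packing numbers and Fano's lemma give a bound of order $\sigma$. This is the classical gap in Sudakov's inequality.

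**Example 5 (Linear estimators are not enough).** If $K$ is an $\ell_1$ ball and $N$ is Euclidean, linear estimators do not attain the minimax rate (Donoho and Johnstone, 1994).

### 1.3. A look at the literature

Linear functionals were treated by Ibragimov and Khasminskii (1984) and Donoho (1994a). The minimax risk is then given by a modulus of continuity, which is also the error of a deterministic recovery problem. Donoho (1994b) extended this link to the sup-norm over Hölder classes.

For the prediction loss $N(h)=|Xh|$, the rate is governed by local entropy, in the tradition of Le Cam and Birgé (1983). Neykov (2023) established this for all convex sets. Prasadan and Neykov (2024) covered star-shaped sets and sub-Gaussian noise. Arbitrary norms are understood in the absence of constraint; see Depersin and Lecué (2022).

The closest work is that of Juditsky and Nemirovski (2018, 2020), who allow any matrix $X$. They prove that linear estimators are optimal up to logarithmic factors when $K$ and the dual ball of $N$ are ellitopes or spectratopes. For general convex sets they propose *polyhedral* estimators, which go back to Nemirovski (1985), and they prove near-optimality for these same classes and for some diagonal problems. Their estimators are efficiently computable. We know of no earlier characterization of the risk for a general triple $(X,K,N)$, even up to logarithms.

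### 1.4. What is new here?

For sub-Gaussian noise, we answer the question of Section 1.2 with universal constants (Theorem 2). The optimal estimator is a weighted polyhedral estimator. The new part is the matching lower bound, which already holds for noise laws arbitrarily close to the Gaussian.

For exactly Gaussian noise, we determine the risk up to a factor $\log n$ (Theorem 3), and we show that our formula cannot do much better (Theorem 4). In particular, Gaussian noise is not least favourable among sub-Gaussian noises, even up to a constant.

Three ingredients come from elsewhere:

- The upper bound uses the majorizing measure theorem of Talagrand (1987).
- The lower bound represents a random vector as a conditional mean of a Gaussian vector with log-concave conditional laws. We take this idea from recent work on Talagrand's convexity problem (Hua, Song and Tudose, 2026; see also van Handel, 2025), and we prove the version we need.
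- The three-point argument in Section 5.4 is the subadditivity of Gaussian noise sensitivity used by Kindler and O'Donnell (2012).

We do not treat non-symmetric sets, and we make no claim about computing time. A formula for $R_G$ up to universal constants remains to be found.

Section 2 contains the procedure and the main result, Section 3 two consequences, and Section 4 the Gaussian case. All proofs are in Section 5. The letters $c$ and $C$ stand for positive universal constants, and $G$ for a standard Gaussian vector in $\mathbb R^n$.

## 2. The procedure and the main result

### 2.1. The procedure

#### 2.1.1. The family $\mathbb S$ and the weights $\Delta$

Let $\mathbb S$ be a finite or countable family of non-zero linear subspaces of $\mathbb R^n$, repetitions being allowed. As in Birgé and Massart (2001), each $S\in\mathbb S$ receives a weight $\Delta(S)\ge0$.

**Assumption 1.** $\ \sum_{S\in\mathbb S}e^{-\Delta(S)}\le1$.

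With $\Pi_S$ the orthogonal projection onto $S$, we set
$$\operatorname{pen}(S)=\sqrt{\dim S+\Delta(S)},\qquad \|y\|_{\mathbb S}=\sup_{S\in\mathbb S}\frac{|\Pi_Sy|}{\operatorname{pen}(S)}.$$

#### 2.1.2. The criterion

The estimator $\widehat\theta$ is a measurable minimizer over $t\in K$ of the convex criterion
$$\operatorname{crit}(t)=\|Y-Xt\|_{\mathbb S}.$$

#### 2.1.3. The accuracy index

Fix a compact symmetric set $T\subset\mathbb R^p$ such that $N(h)=\max_{u\in T}\langle u,h\rangle$ for all $h$. The largest bias of $\langle a,Y\rangle$ as an estimator of $\langle u,\theta\rangle$ is
$$b(u,a)=\max_{h\in K}\,\langle u-X^\top a,h\rangle .$$
This is a seminorm in the pair $(u,a)$. The following index measures how well the family approximates the linear forms in $T$:
$$A(\mathbb S,\Delta)=\sup_{u\in T}\ \inf_{(a_S)}\Big[\,b\Big(u,\sum_Sa_S\Big)+\sigma\sum_S\operatorname{pen}(S)\,|a_S|\,\Big].$$
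The infimum runs over vectors $a_S\in S$, only finitely many of which are non-zero.

### 2.2. The main result

The first statement applies to any estimator with values in $K$, however it depends on $Y$.

**Theorem 1.** *Let Assumption 1 hold, let $\theta\in K$, and let the law of $\varepsilon$ belong to $\mathcal P_\sigma$. For $x\ge0$, with probability at least $1-e^{-x}$, every $t\in K$ satisfies*
$$N(t-\theta)\le A(\mathbb S,\Delta)\big[\sigma^{-1}\operatorname{crit}(t)+2\sqrt{1+x}\,\big].$$
*Moreover, $\mathbb E\,N(\widehat\theta-\theta)\le6A(\mathbb S,\Delta)$.*

For a finite non-empty set $B\subset\mathbb R^n$, let $w(B)=\mathbb E\max_{a\in B}\langle a,G\rangle$ be its Gaussian width. Taking the infimum over all such sets, define
$$\Gamma=\inf_B\Big[\max_{u\in T}\,\min_{a\in B}\,b(u,a)+\sigma\,w(B)\Big].\tag{1}$$
For $0<\eta\le1$, let $\mathcal L_{\sigma,\eta}$ be the class of centered laws with a smooth density $e^{-V}$ such that
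$$\sigma^{-2}I\preceq\nabla^2V\preceq(1+\eta)\,\sigma^{-2}I .$$

**Theorem 2.** *For all $X$, $K$, $N$ and $\sigma$,*
$$\frac{\Gamma}{14}\ \le\ R\ \le\ 6\inf_{\mathbb S,\Delta}A(\mathbb S,\Delta)\ \le\ C\,\Gamma,$$
*where the infimum is over the weighted families of lines satisfying Assumption 1. Furthermore, $\mathcal L_{\sigma,\eta}\subset\mathcal P_\sigma$ and*
$$R(\mathcal L_{\sigma,\eta})\ge\frac{\sqrt\eta}{14}\,\Gamma .$$

Formula (1) says that it is optimal to estimate each linear form in $T$ by a linear statistic and then to reconcile the answers. The statistics have to be chosen jointly, because their stochastic cost is the width of the whole set. The map $u\mapsto a$ need not be linear, so there is no conflict with Example 5.

For $T=\{u,-u\}$ one finds
$$\Gamma=\inf_a\big[b(u,a)+\sigma\sqrt{2/\pi}\,|a|\big],$$
which is the classical answer to Example 1. For $X=I$, $\sigma=1$ and $K=[-1,1]^n$, formula (1) splits $T$ into a part bounded in $\ell_1$ and a part of small Gaussian width. This is the functional studied by Bednorz and Latała (2014).

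## 3. Two consequences

### 3.1. Optimal recovery

Suppose that the noise is chosen by an adversary in $\sigma U$, where $U$ is a closed symmetric convex set. The smallest achievable worst-case error then lies between $\Omega(U)$ and $2\Omega(U)$, where
$$\Omega(U)=\sup\{N(h):\ h\in K,\ Xh\in\sigma U\}.$$
Donoho's correspondence between statistical and deterministic problems extends to every norm.

**Corollary 1.** *With the infimum taken over all such sets $U$ with $\mathbb P(G\in U)\ge1/2$,*
$$c\,R\le\inf_U\Omega(U)\le C\,R .$$

### 3.2. Linear estimators in sup-norm

Let $N(h)=\max_{i\le p}|h_i|$, and let $e_1,\dots,e_p$ be the canonical basis. Choose $a_1,\dots,a_p\in\mathbb R^n$ minimizing the convex function
$$\max_{i\le p}b(e_i,a_i)+\sigma\,\mathbb E\max_{i\le p}|\langle a_i,G\rangle| .\tag{2}$$

**Corollary 2.** *For all $X$ and $K$, the linear estimator $(\langle a_i,Y\rangle)_{i\le p}$ has maximal risk at most $CR$ over $K$ and $\mathcal P_\sigma$.*

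Optimizing each coordinate separately and using a union bound gives this only with an extra factor $\sqrt{\log (2p)}$.

## 4. Gaussian noise

### 4.1. The risk up to a logarithm

Put $K(r)=\{h\in K:|Xh|\le r\}$. We call a number $t>0$ *admissible* if both of the following hold:

- $N\le t$ on $K(\sigma)$;
- for every $r\ge\sigma$, a subset of $K(r)$ with mutual $N$-distances larger than $t$ has at most $\exp(1+r^2/\sigma^2)$ elements.

Let $\rho$ be the infimum of the admissible numbers, and let $\nu=\min(n,\log\operatorname{card}T)$.

**Theorem 3.** *For all $X$, $K$, $N$ and $\sigma$,*
$$\frac\rho8\ \le\ R_G\ \le\ 2\Gamma\ \le\ C\rho\,\log(2+\nu).$$

Thus both $\Gamma$ and the entropy radius $\rho$ give $R_G$ up to a factor of order $\log n$. For the sup-norm the factor is of order $\log\log p$.

### 4.2. A logarithmic gap can occur

**Theorem 4.** *For $\sigma=1$ and every large enough $n$, there exist $p$, $X$, $K$ and $N$ such that*
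$$R_G\le12\qquad\text{and}\qquad\Gamma\ge c\,\frac{\log n}{\log\log n}.$$

The estimator in this example detects small excesses of energy in certain subspaces, which requires precise knowledge of the noise. By Theorem 2, its advantage disappears on $\mathcal L_{\sigma,\eta}$ for any fixed $\eta$.

## 5. Proofs

Dividing $Y$ and $X$ by $\sigma$, we assume throughout that $\sigma=1$.

### 5.1. Proof of Theorem 1

Write $A=A(\mathbb S,\Delta)$. For $h\in K$, $u\in T$ and vectors $(a_S)$ as in the definition of $A$,
$$\langle u,h\rangle\le b\Big(u,\sum_Sa_S\Big)+\sum_S\langle a_S,\Pi_SXh\rangle\le b\Big(u,\sum_Sa_S\Big)+\|Xh\|_{\mathbb S}\sum_S\operatorname{pen}(S)|a_S| .$$
Hence
$$N(h)\le A\max(1,\|Xh\|_{\mathbb S})\qquad\text{for all }h\in K.\tag{3}$$

We next control the noise. With $G$ independent of $\varepsilon$,
$$\mathbb E\,e^{|\Pi_S\varepsilon|^2/4}=\mathbb E\,e^{\langle\Pi_SG,\varepsilon\rangle/\sqrt2}\le\mathbb E\,e^{|\Pi_SG|^2/4}\le e^{\dim S}.$$
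Since $\operatorname{pen}(S)\ge1$, the event $|\Pi_S\varepsilon|^2>4(1+x)\operatorname{pen}(S)^2$ has probability at most $e^{-\Delta(S)-x}$. Summing over $S$ and then integrating in $x$ gives
$$\mathbb P\big(\|\varepsilon\|_{\mathbb S}>2\sqrt{1+x}\,\big)\le e^{-x},\qquad\mathbb E\|\varepsilon\|_{\mathbb S}^2\le8.\tag{4}$$

For $t\in K$, the vector $(t-\theta)/2$ belongs to $K$, so (3) yields
$$N(t-\theta)\le A\max\big(2,\ \operatorname{crit}(t)+\|\varepsilon\|_{\mathbb S}\big).$$
With (4), this proves the first claim. For the second, $\operatorname{crit}(\widehat\theta)\le\operatorname{crit}(\theta)=\|\varepsilon\|_{\mathbb S}$, so the risk is at most $2A\,\mathbb E\max(1,\|\varepsilon\|_{\mathbb S})\le 2A\sqrt{1+8}=6A$. ∎

### 5.2. Proof of Theorem 2: the upper bounds

The inequality $R\le6\inf A$ is Theorem 1. For the last inequality we use the following form of the majorizing measure theorem.

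> **Theorem** (Talagrand, 1987, Theorem 2). There is a universal constant $C_0\ge1$ such that every finite symmetric set $B\subset\mathbb R^n$ lies in the closed convex hull of $0$ and a sequence $(t_k)_{k\ge1}$ satisfying $|t_k|\sqrt{\log(k+1)}\le C_0\,w(B)$.

In (1) we may restrict to symmetric sets. Indeed $(B-B)/2$ has the same width as $B$, the set $T$ is symmetric, and
$$b\Big(u,\frac{a-a'}2\Big)\le\frac{b(u,a)+b(-u,a')}2 .$$

Given a symmetric $B$, let $S_k$ be a line containing $t_k$, and set $\Delta(S_k)=2\log(k+1)$. Assumption 1 holds, and $\operatorname{pen}(S_k)\le2\sqrt{\log(k+1)}$. Therefore
$$\operatorname{pen}(S_k)\,|t_k|\le2C_0\,w(B)\qquad\text{for all }k.\tag{5}$$
Each $a\in B$ is a limit of finite sums $\sum_k\lambda_kt_k$ with $\lambda_k\ge0$ and $\sum_k\lambda_k\le1$. Since $b$ is continuous,
$$A(\mathbb S,\Delta)\le\max_{u\in T}\min_{a\in B}b(u,a)+2C_0\,w(B).$$
Optimizing over $B$ gives $\inf A\le2C_0\Gamma$. ∎

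### 5.3. A dual description of $\Gamma$

**Lemma 1.** *Let $\delta>0$. There exist an integer $M\le\operatorname{card}T$, points $h_1,\dots,h_M\in K$, and positive log-concave functions $p_1,\dots,p_M$ on $\mathbb R^n$ with sum one, having the following property. If $\mathbb P(J=i\mid G)=p_i(G)$, then*
$$\mathbb E[G\mid J]=Xh_J\qquad\text{and}\qquad2\,\mathbb E\,N(h_J)\ge\Gamma-\delta .$$

*Proof.* Choose distinct $u_1,\dots,u_M\in T$ such that every $u\in T$ satisfies $b(u-u_i,0)\le\delta/2$ for some $i$. Choose $\tau>0$ with $\tau\log M\le\delta/4$. For $a=(a_1,\dots,a_M)\in(\mathbb R^n)^M$, put
$$\ell_i(y)=\langle a_i,y\rangle+b(u_i,a_i),\qquad F(a)=\mathbb E\Big[\tau\log\sum_{i}e^{\ell_i(G)/\tau}\Big].$$
The function $F$ is finite and convex, and $F(a)\ge\mathbb E\max_i\ell_i(G)$. Since $\mathbb E\ell_i(G)=b(u_i,a_i)\ge0$, we get
$$F(a)\ge\max_ib(u_i,a_i)\qquad\text{and}\qquad F(a)\ge w(\{a_1,\dots,a_M\}).\tag{6}$$
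Adding these inequalities shows that $2F(a)\ge\Gamma-\delta/2$ for every $a$.

*The minimum of $F$ is attained.* Let $E$ be the linear span of $XK$. Projecting all the $a_i$ onto $E$ leaves each $b(u_i,a_i)$ unchanged. It does not increase $F$, by Jensen's inequality conditionally on $\Pi_EG$. Since $b(0,\cdot)$ is a norm on $E$, the first inequality in (6) shows that $F$ is coercive on $E^M$. Hence $F$ has a global minimizer $a$.

At this minimizer, define
$$p_i=\frac{e^{\ell_i/\tau}}{\sum_ke^{\ell_k/\tau}} .$$
Each $\log p_i$ is an affine function minus a convex one, so $p_i$ is log-concave. Let $g_i=\mathbb E[G\mid J=i]$.

*The optimality condition.* Write $\beta_i=b(u_i,\cdot)$. By dominated convergence, the one-sided derivative of $F$ when $a_i$ moves in a direction $v$ equals
$$\mathbb P(J=i)\,\big[\langle v,g_i\rangle+\beta_i'(a_i;v)\big].$$
It is non-negative for every $v$, so $-g_i$ is a subgradient of $\beta_i$ at $a_i$.

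The function $\beta_i$ is a maximum of affine functions over the compact convex set $K$. Its subgradients at $a_i$ are therefore the vectors $-Xh$, where $h\in K$ attains the maximum. So there is $h_i\in K$ with
$$g_i=Xh_i,\qquad\langle u_i-X^\top a_i,h_i\rangle=b(u_i,a_i).$$
The first identity is the first claim. Together, the two identities give $\langle u_i,h_i\rangle=\mathbb E[\ell_i(G)\mid J=i]$.

Finally, $\sum_ip_i\ell_i=\tau\log\sum_ie^{\ell_i/\tau}+\tau\sum_ip_i\log p_i$. Consequently
$$\mathbb E\,N(h_J)\ge\mathbb E\sum_ip_i(G)\ell_i(G)\ge F(a)-\tau\log M\ge\frac{\Gamma-\delta}2 .\qquad∎$$

### 5.4. Proof of Theorem 2: the lower bounds

By the inequality of Brascamp and Lieb (1976), a density $e^{-V}$ with $\nabla^2V\succeq I$ has covariance at most $I$. This applies to all exponential tilts of a law in $\mathcal L_{1,\eta}$, so its log-Laplace transform has Hessian at most $I$. As the law is centered, it belongs to $\mathcal P_1$. It therefore suffices to bound $R'=R(\mathcal L_{1,\eta})$ from below. The bound on $R$ is the case $\eta=1$.

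*The hypotheses.* Take $(G,J)$ from Lemma 1 and an independent standard Gaussian vector $W$. With $\alpha^2=\eta/(1+\eta)\le1/2$, set
$$\theta=\alpha h_J\in K,\qquad Y=\alpha G+\sqrt{1-\alpha^2}\,W .$$
Then $\mathbb E[Y\mid J]=X\theta$. Unconditionally $Y$ is standard Gaussian, with density $\varphi$ say. Given $J=i$, its density is
$$e^{-V_i(y)}=\varphi(y)\;\frac{\mathbb E\,p_i\big(\alpha y+\sqrt{1-\alpha^2}\,W\big)}{\mathbb P(J=i)} .$$
Marginals of log-concave functions are log-concave (Prékopa, 1973), so $\nabla^2V_i\succeq I$.

This density is also a mixture of Gaussian densities with covariance $(1-\alpha^2)I$. Its product with $\exp\big(|y|^2/(2(1-\alpha^2))\big)$ is then a Laplace transform, hence log-convex. This gives $\nabla^2V_i\preceq(1-\alpha^2)^{-1}I=(1+\eta)I$.

Thus, given $J=i$, the law of $Y-X\theta$ belongs to $\mathcal L_{1,\eta}$. It follows that $R'$ is at least the Bayes risk of this finite model.

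*The Bayes risk.* Let $(G',J')$ be a copy of $(G,J)$, conditionally independent given $Y$, and put $D=\mathbb E\,N(h_J-h_{J'})$. For any estimator $\widetilde\theta$, the triangle inequality gives $\alpha D\le2\,\mathbb E N(\widetilde\theta-\theta)$. Hence $D\le2R'/\alpha$.

The vectors $G$ and $G'$ are jointly Gaussian with cross-covariance $\alpha^2I$. Given them, $J$ and $J'$ are independent with laws $p(G)$ and $p(G')$. Now take independent standard Gaussian vectors $G_0,G_2,G_3$, and set
$$G_1=\alpha^2(G_0+G_2)+\sqrt{1-2\alpha^4}\,G_3 .$$
Given these vectors, draw $J_0,J_1,J_2$ independently with laws $p(G_0),p(G_1),p(G_2)$. Both $(J_0,J_1)$ and $(J_1,J_2)$ are distributed as $(J,J')$, while $J_0$ and $J_2$ are independent. With $\bar h=\mathbb Eh_J$, the triangle and Jensen inequalities give
$$2D\ge\mathbb E\,N(h_{J_0}-h_{J_2})\ge\mathbb E\,N(h_J-\bar h)\ge\mathbb E\,N(h_J)-N(\bar h).$$

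Since $X\bar h=\mathbb EG=0$, the parameters $\bar h$ and $-\bar h$ cannot be distinguished. Both lie in $K$, so $N(\bar h)\le R'$. We conclude that
$$\frac{\Gamma-\delta}2\le\mathbb E\,N(h_J)\le\Big(1+\frac4\alpha\Big)R'\le\frac7{\sqrt\eta}\,R' .$$
Letting $\delta\to0$ ends the proof. ∎

### 5.5. Proofs of Corollaries 1 and 2

*Corollary 1.* Given $(\mathbb S,\Delta)$, the set $U=\{y:\|y\|_{\mathbb S}\le4\}$ has Gaussian measure at least $1/2$ by (4). By (3), $\Omega(U)\le4A(\mathbb S,\Delta)$. Theorem 2 then gives the upper bound.

Conversely, let $\mathbb P(G\in U)\ge1/2$, and let $\|\cdot\|_U$ be the gauge of $U$. The mean of a seminorm of $G$ is at most a universal multiple of its median, so $\mathbb E\|G\|_U\le C$. By scaling, $N(h)\le\Omega(U)\max(1,\|Xh\|_U)$ on $K$. Lemma 1 and Jensen's inequality now yield
$$\frac{\Gamma-\delta}2\le\Omega(U)\big(1+\mathbb E\|Xh_J\|_U\big)\le\Omega(U)\big(1+\mathbb E\|G\|_U\big).$$
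Let $\delta\to0$ and use $R\le C\Gamma$. ∎

*Corollary 2.* Since (1) may be restricted to symmetric sets, the minimum of (2) equals $\Gamma$. Apply the construction of Section 5.2 to $B=\{\pm a_1,\dots,\pm a_p\}$. By (5),
$$\max_i|\langle a_i,Y\rangle-\theta_i|\le\max_ib(e_i,a_i)+2C_0\,w(B)\,\|\varepsilon\|_{\mathbb S}.$$
By (4) the expectation is at most $C\Gamma$, and $\Gamma\le14R$. ∎

### 5.6. Proof of Theorem 3

*First inequality.* Let $r_*>R_G$, and take an estimator with Gaussian risk at most $r_*$ on $K$. For $h\in K(1)$, the two-point bound at $h$ and $-h$ gives
$$r_*\ge2\,\mathbb P\big(\mathcal N(0,1)>1\big)\,N(h)\ge N(h)/4 .$$
Now consider $M$ points of $K(r)$ at mutual distances larger than $8r_*$. By Markov's inequality, the point nearest to the estimator is the true one with probability at least $3/4$. Fano's lemma gives $\frac34\log M\le r^2/2+\log2$, so $\log M\le1+r^2$. Thus $8r_*$ is admissible.

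*Second inequality.* For a symmetric $B$, let $\widetilde\theta$ minimize $\max_{a\in B}\langle a,Y-Xt\rangle$ over $t\in K$. Then
$$N(\widetilde\theta-\theta)\le2\max_{u\in T}\min_{a\in B}b(u,a)+2\max_{a\in B}\langle a,\varepsilon\rangle .$$
Take expectations and optimize over $B$.

*Third inequality.* Let $t$ be admissible, $r>0$ and $\lambda\ge1$. Consider a subset of $K(r)$ with mutual distances larger than $\lambda t$. Dividing it by $\lambda$ gives a subset of $K(\max(1,r/\lambda))$ with mutual distances larger than $t$. By taking the subset maximal, we see that
$$K(r)\text{ is covered by at most }e^{2+r^2/\lambda^2}\ N\text{-balls of radius }\lambda t.\tag{7}$$

We work with pairs $(I,h)$ in which $I$ is a finitely valued random variable, $h$ is a $K$-valued function of $I$, and $\mathbb E[G\mid I]=Xh$. For $g=\mathbb E[G\mid I=i]$, Jensen's inequality gives
$$e^{|g|^2}\le\mathbb E[e^{\langle g,G\rangle}\mid I=i]\le\frac{e^{|g|^2/2}}{\mathbb P(I=i)} .$$
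Writing $\operatorname{Ent}$ for the Shannon entropy, every such pair therefore satisfies
$$\mathbb E|Xh|^2\le\min\big(n,\,2\operatorname{Ent}(I)\big).\tag{8}$$

Suppose that $\mathbb E|Xh|^2\le r^2$, and let $s=\max(1,\lceil|Xh|/r\rceil)$. Then $\mathbb Es\le2$, and comparison with the distribution $(2^{-k})_{k\ge1}$ gives $\operatorname{Ent}(s)\le2\log2$. By (7), each set $K(sr)$ is covered by at most $e^{2+r^2/16}$ balls of radius $4st$.

Let $I'$ record $s$ and the first of these balls that contains $h$, and put $h'=\mathbb E[h\mid I']$. Then $(I',h')$ is a pair of the same kind. By convexity $h'$ lies in the same ball as $h$, so $N(h-h')\le8st$. Using (8), we obtain
$$\mathbb E\,N(h)\le\mathbb E\,N(h')+16t,\qquad\mathbb E|Xh'|^2\le7+r^2/8 .$$

Start from the pair $(J,h_J)$ of Lemma 1, for which (8) allows $r^2=2+2\nu$. After $k=\lceil\log(2+2\nu)\rceil$ steps, we reach a pair with $\mathbb E|Xh|^2\le9$. For this last pair, $\mathbb EN(h)\le t\,\mathbb E\max(1,|Xh|)\le4t$. Hence
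$$\frac{\Gamma-\delta}2\le(16k+4)\,t.$$
Let $\delta\to0$ and $t\to\rho$. ∎

### 5.7. Proof of Theorem 4

*The construction.* Let $L\ge4$ be an integer, $H_j=L^{8j}$ and $\kappa=1/H_{L+1}$. Consider the tree whose nodes of depth $j$, for $1\le j\le L+1$, are the sequences $v=(y_1,\dots,y_j)$ with $y_i\in\{-1,1\}^{H_i}$. There are at most $e^{2H_j}$ nodes of depth at most $j$. Nodes of depth at most $L$ are called inner.

The parameter $\theta=(\theta_v)$ is indexed by the nodes. For a path $\pi=(v_1,\dots,v_{L+1})$ in which each node is a child of the previous one, let $\mathbf 1_\pi$ be its indicator. Set
$$K=\Big\{\sum_\pi\lambda_\pi\mathbf 1_\pi:\ \sum_\pi|\lambda_\pi|\le1\Big\},\qquad N(\theta)=\max_\pi\sum_{j=1}^L|\theta_{v_j}| .$$
For an inner node $v$ of depth $j$, let
$$z_v(\theta)=\sum_{y\in\{-1,1\}^{H_{j+1}}}\theta_{(v,y)}\,y\ \in\mathbb R^{H_{j+1}} .$$

For each such node choose a linear isometry $Q_v:\mathbb R\times\mathbb R^{H_{j+1}}\to\mathbb R^n$, in such a way that $\|Q_v^\top Q_{v'}\|_{\rm op}\le\kappa$ whenever $v\ne v'$. Independent uniformly distributed isometries achieve this with positive probability once $n\ge CH_{L+1}^3$. Indeed, for fixed unit vectors $x,x'$ we have
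$$\mathbb P\big(|\langle Q_vx,Q_{v'}x'\rangle|>\kappa/2\big)\le2e^{-n\kappa^2/8},$$
and a union bound over pairs of nodes and $1/4$-nets of the spheres involves at most $e^{CH_{L+1}}$ terms.

We take the largest $L$ for which $n\ge CH_{L+1}^3$, so that $L\ge c\log n/\log\log n$. We define
$$X\theta=\sum_{v\text{ inner}}Q_v\big(L^2\theta_v,\ z_v(\theta)\big).$$
Bounding the norm of the block Gram matrix shows that, for any $k$ distinct inner nodes,
$$\sum_v|Q_v^\top t|^2\le(1+k\kappa)\,|t|^2\qquad\text{for all }t\in\mathbb R^n.\tag{9}$$

*Lower bound on $\Gamma$.* Let $h=\mathbf 1_\pi$ for a uniformly random path $\pi$, so that $N(h)=L$. Fix a unit vector $t$ and write $Q_v^\top t=(s_v,t_v)$. Then $\langle t,Xh\rangle=U_1+U_2$, with
$$U_1=L^2\sum_{j\le L}s_{v_j},\qquad U_2=\sum_{j\le L}\langle t_{v_j},y_{j+1}\rangle .$$
The signs $y_{j+1}$ are independent of $v_j$, and $\sum_j|t_{v_j}|^2\le2$ by (9). The exponential supermartingale therefore gives $\mathbb Ee^{\lambda U_2}\le e^{\lambda^2}$ for all real $\lambda$.

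By (9) again, fewer than $2L^6$ nodes satisfy $|s_v|>L^{-3}$. Each of them lies on $\pi$ with probability at most $2^{-H_1}$. If $\pi$ avoids them then $|U_1|\le1$, and in any case $|U_1|\le L^3$. Thus
$$\mathbb E\,e^{U_1^2}\le e+2L^6\,2^{-L^8}e^{L^6}\le3 .$$

It follows that $Xh$, multiplied by an independent random sign, has its law in $\mathcal P_C$. By (3) and (4), every weighted family satisfies
$$L\le A(\mathbb S,\Delta)\,\mathbb E\max(1,\|Xh\|_{\mathbb S})\le C\,A(\mathbb S,\Delta).$$
Theorem 2 then gives $\Gamma\ge cL$.

*An estimator for Gaussian noise.* For an inner node $v$ of depth $j$, write $Q_v^\top Y=(Y_v,Z_v)$. Call $v$ *active* if
$$|Z_v|\ge(1+6L^{-4})\sqrt{H_{j+1}} .$$
Set $\widetilde\theta_v=L^{-2}Y_v$ at active nodes and $\widetilde\theta_v=0$ elsewhere. The estimator $\theta^*$ is a point of $K$ nearest to $\widetilde\theta$ for $N$.

Fix $\theta=\sum_\pi\lambda_\pi\mathbf 1_\pi\in K$ and put $\mu_v=\sum_{\pi\ni v}|\lambda_\pi|$. At an inner node, both $\theta_v$ and $\mu_v$ are the sums of their values at the children. The $\mu_v$ sum to at most one at each depth. Moreover $|\theta_v|\le\mu_v$ and $|z_v(\theta)|\le\mu_v\sqrt{H_{j+1}}$. Hence
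$$\big|Q_v^\top X\theta-(L^2\theta_v,z_v(\theta))\big|\le2\kappa L\sqrt{H_{L+1}}\le L^{-2}.\tag{10}$$

Let $\zeta_v=|\mathbb EZ_v|/\sqrt{H_{j+1}}$. The variable $|Z_v|$ is a 1-Lipschitz function of the noise, with second moment $H_{j+1}(1+\zeta_v^2)$. Its mean is within 1 of the square root of this moment. It deviates from its mean by more than $\sqrt{6H_j}$ with probability at most $2e^{-3H_j}$. Therefore, outside an event of probability at most $2\sum_je^{-H_j}\le1/L$, all inner nodes satisfy
$$\Big|\,|Z_v|/\sqrt{H_{j+1}}-\sqrt{1+\zeta_v^2}\,\Big|\le3L^{-4}.\tag{11}$$
Assume (11) and fix a path $(v_1,\dots,v_{L+1})$. We bound $\sum_{j\le L}|\widetilde\theta_{v_j}-\theta_{v_j}|$ by treating active and inactive nodes separately.

An active node has $\zeta_v\ge2L^{-2}$, hence $\mu_v\ge L^{-2}$ by (10). The inner nodes with $\mu_v\ge L^{-2}$ form a deterministic set with at most $L^3$ elements. The maximum $W$ of $|Y_v-\mathbb EY_v|$ over this set therefore satisfies $\mathbb EW\le\sqrt{2\log(2L^3)}\le L$. By (10), the active nodes of the path contribute at most $(1+W)/L$.

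An inactive node $v_j$ has $\zeta_{v_j}\le5L^{-2}$, so that $|z_{v_j}(\theta)|\le6L^{-2}\sqrt{H_{j+1}}$ by (10). Let $d_j=\mu_{v_j}-\mu_{v_{j+1}}$ be the total mass of the children of $v_j$ that are off the path. Taking the scalar product of $z_{v_j}(\theta)$ with $y_{j+1}/H_{j+1}$ gives $|\theta_{v_{j+1}}|\le6L^{-2}+d_j$. Consequently
$$|\theta_{v_j}|\le|\theta_{v_{j+1}}|+d_j\le6L^{-2}+2d_j .$$
The sum of the $d_j$ telescopes and is at most one. The inactive nodes thus contribute at most $2+6/L$.

These bounds do not depend on the path, so (11) implies $N(\widetilde\theta-\theta)\le2+(7+W)/L$. Finally, $N(\theta^*-\theta)\le\min\big(2N(\widetilde\theta-\theta),\,2L\big)$, whence
$$\mathbb E\,N(\theta^*-\theta)\le2\Big(2+\frac{7+L}L\Big)+2\le12 .\qquad∎$$
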